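\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage}

\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\OPE}{\mathrm{OPE}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{A Short Proof of the Second-Quantized Kolmogorov-Chentsov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam showed that an operator product expansion with nearest neighbor
bounds suffices to construct renormalized products of random Schwartz
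distributions, provided all scaling dimensions are below $\frac d2$. We give a
short proof of this theorem in its full generality, which includes logarithmic
corrections and fields without translation invariance. We compare the
correlations of the mollified product with their limits at fixed points of
space, before any test function is introduced. The singular integrals are then
controlled by two applications of one inequality for independent random points,
and this inequality follows from Cauchy-Schwarz. The proof uses no graphs, no
counting of clusters and no kernel theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem of multiplying random distributions}

There is no general product of Schwartz distributions~\cite{Schwartz}, but one
can often multiply typical samples of a random distribution. Consider the
Gaussian field $\phi$ on $\R^d$ with covariance $|x-y|^{-2[\phi]}$, where
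$0<[\phi]<\frac d4$. If one mollifies $\phi$, squares it and subtracts the mean,
the result converges to the Wick square $:\!\phi^2\!:$. The quantity subtracted
comes from the first term of Wilson's operator product expansion (OPE)
\[
\phi(y)\phi(x)=|y-x|^{-2[\phi]}\ +:\!\phi^2\!:(x)+\cdots\ .
\]
The main theorem of~\cite{Abdesselam} says that this recipe does not depend on
Gaussianity. An OPE with suitable bounds on the remainder is enough for the
renormalized product to converge. The purpose of this article is to give a
simpler proof of that theorem. We first recall the setting, and we compare the
two proofs in \S\ref{context}.

We write $\cS$ for the real Schwartz space on $\R^d$ and $\cS'$ for its dual,
with the Borel $\sigma$-algebra of the strong topology. We let
$\langle x\rangle=\sqrt{1+|x|^2}$ and
$\|f\|_{0,k}=\sup_x\langle x\rangle^k|f(x)|$. The space $\cO_{\rm M}$ consists
of the smooth functions all of whose derivatives grow at most polynomially. The
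set of $n$-tuples of distinct points of $\R^d$ is denoted by $\Conf_n$.

\subsection{Pointwise correlations and OPE structure}

Let $\cA$ be a finite set of labels with a distinguished element $\one$. Each
$D\in\cA$ has a scaling dimension $[D]\in[0,\frac d2)$, with $[\one]=0$, and we
let $\cA(\Delta)=\{D\in\cA\mid [D]\le\Delta\}$. For all
$D_1,\ldots,D_n\in\cA$ we are given a smooth function on $\Conf_n$, written
\[
\langle\cO_{D_1}(x_1)\cdots\cO_{D_n}(x_n)\rangle\ .
\]
It is unchanged when the factors are permuted or a factor $\cO_{\one}$ is
inserted, and the empty correlation equals $1$. Inside such brackets the
$\cO_D(x)$ are only symbols. We extend the brackets multilinearly, with functions
of the points as coefficients.

We are also given functions $\cC_{AB}^C\in C^\infty(\Conf_2)$ for
$A,B,C\in\cA$. For $A,B,D\in\cA$ and $\Delta\in\{[C]\mid C\in\cA\}$, define
\begin{align*}
\OPE_{AB}^{\Delta}(y,x)&=\cO_A(y)\cO_B(x)
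 -\sum_{C\in\cA(\Delta)}\cC_{AB}^C(y,x)\,\cO_C(x)\ ,\\
\CZ_D(y,x)&=\cO_D(y)-\cO_D(x)\ .
\end{align*}
In these two expressions $x$ is called the {\em effective} point and $y$ the
{\em virtual} point. The argument of a plain factor $\cO_D(x)$ is also called
effective.

\subsection{Probabilistic incarnations}

A {\em probabilistic incarnation} of $\cB\subset\cA$ is a family
$(\cO_D)_{D\in\cB}$ of $\cS'$-valued random variables on a probability space
$(\Omega,\mathcal F,\mathbb P)$ such that each $\cO_D(f)$ has moments of all
orders and
\begin{equation}\label{incarnation}
\E\prod_{i=1}^n\cO_{D_i}(f_i)=\int_{\Conf_n}\prod_{i=1}^n dx_i\,f_i(x_i)\
\Big\langle\prod_{i=1}^n\cO_{D_i}(x_i)\Big\rangle
\end{equation}
for all $D_i\in\cB$ and $f_i\in\cS$. The absolute convergence of these integrals
follows from the hypotheses below (see \S\ref{warmup}).

\subsection{Hard and soft hypotheses}\label{hyp}

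Given distinct points $x_1,\ldots,x_N$, let
\begin{equation}\label{delta}
\delta_i=\min\big(\{1\}\cup\{|x_i-x_j|\mid j\ne i\}\big)\ .
\end{equation}

\smallskip\noindent{\bf (H1)}
For all $A,B,C\in\cA$ and $\epsilon>0$ there are $k,K$ such that, on $\Conf_2$,
\[
|\cC_{AB}^C(y,z)|\le K\langle y\rangle^k\langle z\rangle^k\,
|y-z|^{[C]-[A]-[B]-\epsilon}\ .
\]

\smallskip\noindent{\bf (H2)}
For all $A,B,C\in\cA$ and $f,g\in\cS$, the function
\[
\Gamma_{AB}^C(f,g)(z)=g(z)\int dy\ \cC_{AB}^C(y,z)f(y)
\]
belongs to $\cS$. For fixed $g$, the map $f\mapsto\Gamma_{AB}^C(f,g)$ is
continuous from $\cS$ to $\cS$.

\smallskip\noindent{\bf (H3)}
Consider a product $F_1\cdots F_N$ of factors of the three kinds listed below,
with effective points $x_1,\ldots,x_N$. There are $\eta,\gamma>0$ such that, for
every $\epsilon>0$, there are $k,K$ with the following property. If all the
points are distinct and every virtual point satisfies
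$|y_i-x_i|\le\eta\delta_i$, then
\[
|\langle F_1\cdots F_N\rangle|\le K\prod_u\langle u\rangle^k\prod_{i=1}^N b_i\ ,
\]
where $u$ runs over all the points and
\[
b_i=\begin{cases}
\delta_i^{-[D]-\epsilon} & \text{if }F_i=\cO_D(x_i)\ ,\\[2pt]
|y_i-x_i|^{\gamma}\ \delta_i^{-[D]-\gamma-\epsilon}
 & \text{if }F_i=\CZ_D(y_i,x_i)\ ,\\[2pt]
|y_i-x_i|^{\Delta+\gamma-[A]-[B]}\ \delta_i^{-\Delta-\gamma-\epsilon}
 & \text{if }F_i=\OPE_{AB}^\Delta(y_i,x_i)\ .
\end{cases}
\]

\smallskip
Property (H3) persists if $\eta$ is decreased. Once $\eta\le1$, it also persists
if $\gamma$ is decreased, because $|y_i-x_i|/\delta_i\le1$. Any finite family of
products therefore admits common values of $\eta$ and $\gamma$, chosen before
$\epsilon$.

\begin{Remark}
These assumptions follow from those of~\cite{Abdesselam}. There, {\rm(H1)} is
the hard bound on the OPE coefficients, {\rm(H2)} is called {\rm(SH1)}, and
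{\rm(H3)} is the enhanced factorized nearest neighbor bound. The latter is stated
without the truncation at $1$ in \eqref{delta}. For $N\ge2$, truncation only
shrinks the region concerned and increases the bound. The case $N=1$ follows from
$N=2$ by inserting $\cO_{\one}$ at distance $1$ from $x_1$.
\end{Remark}

\subsection{Statement of results}\label{results}

Assume (H1)--(H3), and let $(\cO_D)_{D\in\cB}$ be a probabilistic incarnation of
some $\cB\subset\cA$. Fix $A,B\in\cB$ and $C_*\in\cA\setminus\cB$, and put
$\Delta=[C_*]$. Assume that $\cA(\Delta)\setminus\{C_*\}\subset\cB$. Assume also
that $(A,B,C_*)$ is {\em non-degenerate}: for every $\epsilon>0$ there are $k$
and $K>0$ such that, on $\Conf_2$,
\begin{equation}\label{nondeg}
\cC_{AB}^{C_*}(y,z)\ge K^{-1}\langle y\rangle^{-k}\langle z\rangle^{-k}\,
|y-z|^{\Delta-[A]-[B]+\epsilon}\ .
\end{equation}

A {\em mollifier} is a smooth function $\rho\ge0$ of integral $1$, supported in
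the closed unit ball. Fix $L>1$. For an integer $r\le0$, let
\[
\rho_r(x)=L^{-rd}\rho(L^{-r}x)\ ,\qquad \rho_{r,x}(y)=\rho_r(x-y)\ ,\qquad
g_{r,x}^C=\Gamma_{AB}^C(\rho_{r,x},\rho_{r,x})\ ,
\]
\[
Z_r(x)=\Big\{\int dy\,dz\ \rho_{r,x}(y)\rho_{r,x}(z)\,
\cC_{AB}^{C_*}(y,z)\Big\}^{-1}\ .
\]
The renormalized product at scale $L^r$ is
\begin{equation}\label{Mdef}
M_r(x)=Z_r(x)\Big[\cO_A(\rho_{r,x})\,\cO_B(\rho_{r,x})
-\sum_{C\in\cA(\Delta)\setminus\{C_*\}}\cO_C(g_{r,x}^C)\Big]\ ,
\end{equation}
and $M_r(f)=\int dx\,M_r(x)f(x)$ for $f\in\cS$. We check in \S\ref{technical}
that these definitions make sense.

\begin{Theorem}[{\cite[Theorem 1]{Abdesselam}}]\label{main}\
\begin{enumerate}
\item For each $f\in\cS$, $M_r(f)$ has a limit $\cO_{C_*}(f)$ as
$r\to-\infty$, both almost surely and in $L^p(\Omega,\mathcal F,\mathbb P)$ for
all $1\le p<\infty$.
\item Any two mollifiers give almost surely the same limit.
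\item There is a Borel map $\cP:\prod_{C\in\cB}\cS'\to\cS'$ such that, for each
$f\in\cS$, one has $\cO_{C_*}(f)=[\cP((\cO_C)_{C\in\cB})](f)$ almost surely.
\item The family $(\cO_C)_{C\in\cB}$, together with $\cP((\cO_C)_{C\in\cB})$ for
the label $C_*$, is a probabilistic incarnation of $\cB\cup\{C_*\}$.
\end{enumerate}
\end{Theorem}

\subsection{Wider context and structure of the article}\label{context}

\subsubsection{Relation to the original proof}
The only earlier proof we know of is the one in~\cite{Abdesselam}. It estimates
smeared moments directly. The integration variables are sorted into ten classes,
and their relative positions are encoded by a directed graph with two kinds of
edges. The variables are integrated along this graph at two scales. The gain then
comes from comparing the number of clusters with the number of points.

We take four ingredients from that proof: the bound on $Z_r$, the algebraic
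identity (\ref{split}), the distinction between good (isolated) and bad points,
and the binomial and telescoping argument in \S\ref{finish}. We use none of its
lemmas as a black box.

What changes is the central estimate. We mollify all the fields, including those
already constructed, and we keep the points $x_1,\ldots,x_n$ fixed. The variables
introduced by mollification are then {\em independent} random points.
Lemma~\ref{nn}, used at scale $L^r$, absorbs all their singularities at once. A
bad point yields a gain by a pointwise inequality, so clusters need not be
identified. Lemma~\ref{nn}, used at scale $1$, then integrates out the $x_i$.
Working at fixed points also removes the need for tensor products of random
distributions, since $M_r(x)$ is a polynomial in finitely many smeared fields.

\subsubsection{Relation to other work}
Products of nearest neighbor distances are usually integrated by summing over
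nearest neighbor graphs. This method goes back to Gunson and
Panta~\cite{GunsonP}; see~\cite{JunnilaSW,KarrilaVW,BoursierS} for recent uses.
It can give precise dependence on the number of points, which is not needed here.
The much easier case where each point only sees {\em earlier} points is handled
one variable at a time, as is standard for sojourn times of Gaussian fields (see,
e.g.,~\cite[\S3.4]{LuanX}). Lemma~\ref{nn} reduces the first problem to the
second by Cauchy-Schwarz. We have not seen this reduction used for this purpose,
but it is elementary and we claim no priority for it. Our construction of $\cP$
is the classical regularization argument by Hermite expansion~\cite{Ito}.

\subsubsection{Structure of the article}
In \S\ref{warmup} we prove Lemma~\ref{nn} and deduce that correlations are
integrable. In \S\ref{reduction} we check that $M_r$ is well defined and state the
pointwise estimate, Proposition~\ref{pointwise}. This estimate is proved in
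\S\ref{estimate}, and Theorem~\ref{main} is deduced in \S\ref{finish}. Apart from
basic analysis, we only use three standard facts about $\cS$ and $\cS'$, which
are stated in \S\ref{technical}.

\section{A warm-up: local integrability}\label{warmup}

Let $a_0=\max_{D\in\cA}[D]$, and fix once and for all a number $a$ with
$a_0<a<\frac d2$. We write $\Av$ for averages over auxiliary random points and
reserve $\E$ for $\Omega$.

\begin{Lemma}\label{nn}
Let $\ell>0$, and let $u_1,\ldots,u_N$ be independent random points of $\R^d$
whose densities are bounded by $b\ell^{-d}$. Put
$s_i=\min(\{\ell\}\cup\{|u_i-u_j|\mid j\neq i\})$. Then
\[
\Av\prod_{i=1}^N\Big(\frac{\ell}{s_i}\Big)^{a}\le(1+Nbc)^N\ ,\qquad
\text{where}\quad c=\int_{|v|\le1}dv\ |v|^{-2a}<\infty\ .
\]
\end{Lemma}

\begin{proof}
Define $s_i^-$ and $s_i^+$ like $s_i$, but using only the indices $j<i$ and $j>i$
respectively. Both $\ell/s_i^-$ and $\ell/s_i^+$ are at least $1$, and one of them
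equals $\ell/s_i$. By Cauchy-Schwarz,
\[
\Av\prod_i(\ell/s_i)^a\le
\Big[\Av\prod_i(\ell/s_i^-)^{2a}\Big]^{1/2}
\Big[\Av\prod_i(\ell/s_i^+)^{2a}\Big]^{1/2}\ .
\]
The quantity $s_i^-$ depends only on $u_1,\ldots,u_i$. Whatever the values of
$u_1,\ldots,u_{i-1}$, the average of $(\ell/s_i^-)^{2a}$ over $u_i$ is at most
\[
1+\sum_{j<i}b\ell^{-d}\int_{|u-u_j|\le\ell}du\
\Big(\frac{\ell}{|u-u_j|}\Big)^{2a}\le1+Nbc\ .
\]
Averaging over $u_N,\ldots,u_1$, in this order, bounds the first bracket by
$(1+Nbc)^N$. The opposite order gives the same bound for the second.
\end{proof}

Take $\ell=1$ and densities proportional to $\langle x\rangle^{-d-1}$. With the
notation (\ref{delta}), the lemma gives
\begin{equation}\label{integrable}
\int_{\Conf_n}\prod_{i=1}^n dx_i\ \langle x_i\rangle^{-d-1}\,\delta_i^{-a}
<\infty\ .
\end{equation}
By (H3) with $\epsilon=a-a_0$, each correlation of $n$ plain factors is bounded by
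$K\prod_i\langle x_i\rangle^k\delta_i^{-a}$. It is therefore absolutely integrable
against any rapidly decreasing function on $\R^{nd}$. In particular,
(\ref{incarnation}) with $n$ even shows that for each $p<\infty$ there are $k,K$
such that
\begin{equation}\label{apriori}
\|\cO_D(f)\|_{L^p}\le K\|f\|_{0,k}\qquad(D\in\cB,\ f\in\cS)\ .
\end{equation}

\section{From probability to a pointwise estimate}\label{reduction}

\subsection{Functional-analytic preliminaries}\label{technical}

We use the following standard facts.

\begin{itemize}
\item[(F1)] A linear map $\cS\to\cS$ with closed graph is continuous, and a
separately continuous bilinear map $\cS\times\cS\to\cS$ is
continuous~\cite[Theorems 2.15 and 2.17]{Rudin}.
\item[(F2)] Let $(h_\alpha)_{\alpha\in\mathbb N^d}$ be the orthonormal basis of
Hermite functions, and let $f_\alpha=\int dx\,f(x)h_\alpha(x)$. For $f\in\cS$ the
series $\sum_\alpha f_\alpha h_\alpha$ converges to $f$ in $\cS$. The norms
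$q_m(f)=\sup_\alpha\langle\alpha\rangle^m|f_\alpha|$, $m\in\mathbb N$, define the
topology of $\cS$~\cite[\S3]{BiermeDW}.
\item[(F3)] The Borel $\sigma$-algebra of $\cS'$ is generated by the evaluations
$T\mapsto T(f)$, $f\in\cS$~\cite[\S3.3]{BiermeDW}.
\end{itemize}

For $T=(T_C)_{C\in\cB}\in\prod_{C\in\cB}\cS'$, let $M_r[T](x)$ be given by
(\ref{Mdef}) with $T_C$ in place of $\cO_C$. A function of $T$ is called
measurable if it is measurable for the product $\sigma$-algebra. It is then also
Borel.

\begin{Lemma}\label{soft}
For every $\epsilon>0$ there are $k,K$ such that, for all $r\le0$ and $x\in\R^d$,
\begin{equation}\label{Zbound}
0<Z_r(x)\le K\langle x\rangle^k\,L^{r([A]+[B]-\Delta-\epsilon)}\ .
\end{equation}
For fixed $r$, the function $M_r[T]$ belongs to $\cO_{\rm M}$ for every $T$, and
the map $(T,x)\mapsto M_r[T](x)$ is jointly measurable. For fixed $r$ and
$p<\infty$, the norm $\|M_r(x)\|_{L^p}$ grows at most polynomially in $x$.
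\end{Lemma}

\begin{proof}
The integral defining $Z_r(x)^{-1}$ converges by (H1), since $[A]+[B]<d$. On the
support of $\rho_{r,x}$ we have $\langle y\rangle\le2\langle x\rangle$. Hence
(\ref{nondeg}) and a rescaling give
\[
Z_r(x)^{-1}\ge K^{-1}(2\langle x\rangle)^{-2k}L^{r(\Delta-[A]-[B]+\epsilon)}
\int du\,dv\ \rho(u)\rho(v)\,|u-v|^{\Delta-[A]-[B]+\epsilon}\ .
\]
The last integral is positive, which proves (\ref{Zbound}).

Call a map $\R^d\to\cS$ temperate if it is smooth and each seminorm of each of its
derivatives grows at most polynomially. The map $x\mapsto\rho_{r,x}$ is temperate.
For fixed $f$, the operator $g\mapsto\Gamma_{AB}^C(f,g)$ is multiplication by a
fixed function, so its graph is closed. By (H2) and (F1), the bilinear map
$\Gamma_{AB}^C$ is continuous. By the Leibniz rule, $x\mapsto g_{r,x}^C$ is
therefore temperate.

Applying an element of $\cS'$ to a temperate map gives a function in
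$\cO_{\rm M}$. This covers the bracket in (\ref{Mdef}), and also
$Z_r(x)^{-1}=\int dz\,g_{r,x}^{C_*}(z)$. By (\ref{Zbound}), $Z_r$ is then in
$\cO_{\rm M}$, and so is $M_r[T]$. Joint measurability holds because $M_r[T](x)$
is measurable in $T$ and continuous in $x$. The last assertion follows from
(\ref{apriori}) and H\"older's inequality.
\end{proof}

It follows that $M_r[T](f)$ is measurable in $T$, and that $M_r(f)$ lies in $L^p$
for all $p<\infty$.

\subsection{The main proposition}

To treat old and new fields together, we set
\[
\Phi_{D,r}^\rho(x)=\begin{cases}
\cO_D(\rho_{r,x}) & \text{if }D\in\cB\ ,\\
M_r(x) & \text{if }D=C_*\ ,
\end{cases}
\qquad\quad
\Phi_{D,r}^\rho(f)=\int dx\ \Phi_{D,r}^\rho(x)f(x)\ .
\]

\begin{Proposition}\label{pointwise}
Let $n\ge1$, let $D_1,\ldots,D_n\in\cB\cup\{C_*\}$, and let
$\rho^{(1)},\ldots,\rho^{(n)}$ be mollifiers. Write
$\Phi_i=\Phi_{D_i,r}^{\rho^{(i)}}$. There are $\nu>0$ and $k,K$ such that, for all
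$r\le0$ and $(x_1,\ldots,x_n)\in\Conf_n$,
\[
\Big|\E\prod_{i=1}^n\Phi_i(x_i)
-\Big\langle\prod_{i=1}^n\cO_{D_i}(x_i)\Big\rangle\Big|
\le K L^{\nu r}\prod_{i=1}^n\langle x_i\rangle^k\,\delta_i^{-a}\ .
\]
\end{Proposition}

\begin{Corollary}\label{smeared}
In the same setting, there are $\nu>0$ and $k,K$ such that, for all $r\le0$ and
$f_1,\ldots,f_n\in\cS$,
\[
\Big|\E\prod_{i=1}^n\Phi_i(f_i)-\int_{\Conf_n}\prod_{i=1}^n dx_i\,f_i(x_i)\
\Big\langle\prod_{i=1}^n\cO_{D_i}(x_i)\Big\rangle\Big|
\le K L^{\nu r}\prod_{i=1}^n\|f_i\|_{0,k}\ .
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{soft} and (\ref{apriori}), $\|\Phi_i(x)\|_{L^n}$ grows at most
polynomially in $x$. So Fubini's theorem lets us exchange $\E$ with the integrals
over the $x_i$. Now apply Proposition~\ref{pointwise} and (\ref{integrable}).
\end{proof}

\section{The main estimate}\label{estimate}

This section proves Proposition~\ref{pointwise}.

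\subsection{Preparatory steps}

Choose $\eta\le1$ and $\gamma$ so that (H3) holds for all products of at most $2n$
factors and $a_0+2\gamma\le a$. Then set
\[
\epsilon=\frac{\gamma}{6n}\ ,\qquad \ell=L^r\le1\ .
\]
Fix $(x_1,\ldots,x_n)\in\Conf_n$. From now on, $\delta_i$ always means
(\ref{delta}) for these $n$ points. We write $X\lesssim Y$ if
$X\le K\,Y\prod_i\langle x_i\rangle^k$, with $k,K$ independent of $r$ and of all
the points.

Let $y_1,z_1,\ldots,y_n,z_n$ be independent random points, where $y_i$ and $z_i$
have density $\rho^{(i)}_{r,x_i}$. They lie within distance $\ell$ of $x_i$, so
their polynomial weights are absorbed by $\lesssim$. Almost surely the $3n$ points
$x_i,y_i,z_i$ are distinct.

If $D_i\in\cB$, let $P_i=\cO_{D_i}(z_i)$ and $c_i=1$. If $D_i=C_*$, let
$Z_i=Z_r(x_i)$, computed with $\rho^{(i)}$, and let
\[
P_i=Z_i\,\cO_A(y_i)\cO_B(z_i)-\sum_{C\in\cA(\Delta)\setminus\{C_*\}}
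Z_i\,\cC_{AB}^C(y_i,z_i)\,\cO_C(z_i)\ ,\qquad
c_i=Z_i\,\cC_{AB}^{C_*}(y_i,z_i)\ .
\]
In both cases $c_i>0$ and $\Av c_i=1$. We claim that
\begin{equation}\label{rep}
\E\prod_{i=1}^n\Phi_i(x_i)=\Av\,\langle P_1\cdots P_n\rangle\ .
\end{equation}
To see this, expand the left-hand side using (\ref{Mdef}), apply
(\ref{incarnation}) to each term, and write out the integrals defining the
$g_{r,x_i}^C$. Fubini's theorem applies because
$\int dy\,\rho^{(i)}_{r,x_i}(y)|\cC_{AB}^C(y,z)|$ is locally bounded in $z$ by
(H1), and correlations are locally integrable by \S\ref{warmup}.

For $u$ among the $2n$ random points, let $s(u)$ be the minimum of $\ell$ and the
distance from $u$ to the other $2n-1$. Put
\[
w_i=\Big(\frac{\ell}{s(y_i)}\Big)^a\Big(\frac{\ell}{s(z_i)}\Big)^a\ge1\ .
\]
The densities are at most $\ell^{-d}\max_i\sup\rho^{(i)}$, so Lemma~\ref{nn} gives
\begin{equation}\label{wbound}
\Av\prod_{i=1}^n w_i\lesssim1\ .
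\end{equation}
At the price of the factor $w_i$, short distances may be replaced by $\ell$.
Precisely, for fixed $\beta,\beta'\in[0,a]$ and $\alpha\in\R$ with
$\alpha+\beta+\beta'\le2a$,
\begin{equation}\label{replace}
|y_i-z_i|^{-\alpha}\,s(y_i)^{-\beta}\,s(z_i)^{-\beta'}
\lesssim\ell^{-\alpha-\beta-\beta'}\,w_i\ .
\end{equation}
Indeed, $t=\ell/|y_i-z_i|$ is at least $\frac12$, and is at most both
$\ell/s(y_i)$ and $\ell/s(z_i)$. Hence
\[
t^\alpha\lesssim t^{a-\beta}\,t^{a-\beta'}
\le(\ell/s(y_i))^{a-\beta}\,(\ell/s(z_i))^{a-\beta'}\ ,
\]
which is (\ref{replace}). As a first use, (\ref{Zbound}), (H1) and
(\ref{replace}) give
\begin{equation}\label{Zc}
Z_i\lesssim\ell^{[A]+[B]-\Delta-\epsilon}\ ,\qquad
c_i\lesssim\ell^{-2\epsilon}w_i\ .
\end{equation}
The second bound is trivial when $D_i\in\cB$.

\subsection{Expansion}

Call $i$ {\em good} if $\delta_i>4\ell/\eta$, and {\em bad} otherwise. This does
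not depend on the random points. For bad $i$ we keep $P_i$ as defined. For good
$i$ we rewrite it as
\begin{equation}\label{split}
P_i=c_i\,\cO_{D_i}(x_i)+c_i\,\CZ_{D_i}(z_i,x_i)
+Z_i\,\OPE_{AB}^\Delta(y_i,z_i)\ ,
\end{equation}
where the last summand is present only if $D_i=C_*$. We then expand
$\langle P_1\cdots P_n\rangle$ by choosing one summand for each $i$. This produces
a bounded number of terms, each with at most $2n$ factors.

Consider one term. For an effective point $u$ of this term, let $\delta(u)$ be the
minimum of $1$ and the distance from $u$ to the other effective points.

\begin{itemize}
\item A good index $i$ has exactly one effective point $u$, namely $x_i$ or $z_i$.
Every other effective point is within $\ell$ of some $x_j$ with $j\ne i$, so
$\delta(u)\ge\delta_i-2\ell\ge\delta_i/2$. The virtual point, if there is one, is
at distance at most $2\ell\le\eta\delta_i/2\le\eta\,\delta(u)$ from $u$.
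\item A bad index $i$ has no virtual point, and its effective points $u$ are among
$y_i,z_i$. Any effective point which is not one of the $2n$ random points is an
$x_j$ with $j$ good, and then $|u-x_j|\ge\delta_j-\ell\ge\ell$. So
$\delta(u)\ge s(u)$.
\end{itemize}

Thus (H3) applies, and in its bound we may replace $\delta(u)$ by $\delta_i$ for
good $i$ and by $s(u)$ for bad $i$.

\subsection{Power-counting}

The absolute value of our term is now $\lesssim$ a product of one contribution for
each index. The table lists the possibilities, with the good case in the first
three rows and the bad case in the last three.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|l|l|}\hline
\text{Summand chosen} & \text{Contribution, by (H3) and (H1)}
 & \text{Bound}\\ \hline
c_i\,\cO_{D_i}(x_i) & c_i\,\delta_i^{-[D_i]-\epsilon}
 & \ell^{-2\epsilon}\,w_i\,\delta_i^{-a}\\
c_i\,\CZ_{D_i}(z_i,x_i) & c_i\,\ell^\gamma\,\delta_i^{-[D_i]-\gamma-\epsilon}
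 & \ell^{\gamma-2\epsilon}\,w_i\,\delta_i^{-a}\\
Z_i\,\OPE_{AB}^\Delta(y_i,z_i)
 & Z_i\,|y_i-z_i|^{\Delta+\gamma-[A]-[B]}\,\delta_i^{-\Delta-\gamma-\epsilon}
 & \ell^{\gamma-\epsilon}\,w_i\,\delta_i^{-a}\\ \hline
Z_i\,\cO_A(y_i)\cO_B(z_i) & Z_i\,s(y_i)^{-[A]-\epsilon}\,s(z_i)^{-[B]-\epsilon}
 & \ell^{-\Delta-3\epsilon}\,w_i\\
-Z_i\,\cC_{AB}^C(y_i,z_i)\,\cO_C(z_i)
 & Z_i\,|y_i-z_i|^{[C]-[A]-[B]-\epsilon}\,s(z_i)^{-[C]-\epsilon}
 & \ell^{-\Delta-3\epsilon}\,w_i\\
\cO_{D_i}(z_i) & s(z_i)^{-[D_i]-\epsilon}
 & \ell^{-[D_i]-\epsilon}\,w_i\\ \hline
\end{array}
\]
The last column follows from (\ref{Zc}) and (\ref{replace}), together with
$\delta_i\le1$ and $a_0+\gamma+\epsilon\le a$. In each use of (\ref{replace}) we
have $\beta,\beta'\le a_0+\epsilon$ and $\alpha+\beta+\beta'\le2a_0+2\epsilon$, so
its conditions are met.

For bad $i$ we have $\delta_i\lesssim\ell$, and therefore
\[
\ell^{-[D_i]}\le\ell^{\gamma-a}\lesssim\ell^\gamma\,\delta_i^{-a}\ .
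\]
So the first row is $\lesssim\ell^{-3\epsilon}w_i\delta_i^{-a}$, and every other
row is $\lesssim\ell^{\gamma-3\epsilon}w_i\delta_i^{-a}$. By (\ref{wbound}), any
term in which some index is not in the first row has an average of size
\[
\lesssim\ell^{\gamma-3n\epsilon}\prod_{i=1}^n\delta_i^{-a}
=\ell^{\gamma/2}\prod_{i=1}^n\delta_i^{-a}\ .
\]

If all indices are good, exactly one term remains. The $c_i$ are independent with
average $1$, so the average of this term is
$\langle\prod_i\cO_{D_i}(x_i)\rangle$. If some index $j$ is bad, no term remains.
In that case the correlation to be subtracted is itself small, since (H3) gives
\[
\Big|\Big\langle\prod_{i=1}^n\cO_{D_i}(x_i)\Big\rangle\Big|
\lesssim\prod_{i=1}^n\delta_i^{\gamma-a}
\le\delta_j^\gamma\prod_{i=1}^n\delta_i^{-a}
\lesssim\ell^\gamma\prod_{i=1}^n\delta_i^{-a}\ .
\]
In both cases (\ref{rep}) yields Proposition~\ref{pointwise}, with
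$\nu=\gamma/2$. \qed

\section{Proof of the main theorem}\label{finish}

\noindent{\bf Parts (1) and (2).}
Let $D\in\cB\cup\{C_*\}$, let $\rho,\sigma$ be mollifiers, and let $p\ge2$ be an
even integer. Expand $\E[(\Phi_{D,r}^\rho(f)-\Phi_{D,r}^\sigma(f))^p]$ into $2^p$
signed moments. Corollary~\ref{smeared} approximates all of them by the same
integral, and the signs add up to zero. Hence there are $\nu>0$ and $k,K$,
independent of $r$ and $f$, such that
\begin{equation}\label{cauchy}
\|\Phi_{D,r}^\rho(f)-\Phi_{D,r}^\sigma(f)\|_{L^p}
\le K L^{\nu r/p}\,\|f\|_{0,k}\ .
\end{equation}
The function $\sigma=\rho_{-1}$ is a mollifier, and for this choice
$\Phi_{D,r}^\sigma=\Phi_{D,r-1}^\rho$. So the increments of
$r\mapsto\Phi_{D,r}^\rho(f)$ have summable $L^p$ norms. The sequence therefore
converges almost surely and in every $L^p$ with $p<\infty$. The case $D=C_*$ is
Part (1). Part (2) follows from (\ref{cauchy}) with arbitrary $\sigma$.

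\medskip\noindent{\bf Part (3).}
Take $k$ from (\ref{cauchy}) with $D=C_*$, $\sigma=\rho_{-1}$ and $p=2$. By (F2),
$\|h_\alpha\|_{0,k}$ grows at most polynomially in $\alpha$. We can thus choose $m$
with $\sum_\alpha\langle\alpha\rangle^{-m}\|h_\alpha\|_{0,k}<\infty$. The function
\[
S(T)=\sum_{r\le0}\ \sum_{\alpha\in\mathbb N^d}\langle\alpha\rangle^{-m}\,
\big|M_r[T](h_\alpha)-M_{r-1}[T](h_\alpha)\big|
\]
is measurable, and $\E\,S((\cO_C)_{C\in\cB})<\infty$ by (\ref{cauchy}). If
$S(T)<\infty$, then expanding $f\in\cS$ in Hermite functions gives
\[
\sum_{r\le0}\big|M_r[T](f)-M_{r-1}[T](f)\big|\le S(T)\,q_m(f)\ .
\]
Thus $\lim_{r\to-\infty}M_r[T](f)$ exists for every $f$. It is linear in $f$ and
differs from $M_0[T](f)$ by at most $S(T)q_m(f)$, so it defines an element of
$\cS'$. Let $\cP(T)$ be this element when $S(T)<\infty$, and $0$ otherwise. Each
function $T\mapsto[\cP(T)](f)$ is measurable, so $\cP$ is measurable by (F3).
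Since $S((\cO_C)_{C\in\cB})$ is almost surely finite, $\cP$ has the required
property.

\medskip\noindent{\bf Part (4).}
For each $D\in\cB\cup\{C_*\}$, we have shown that $\Phi_{D,r}^\rho(f)$ converges
in every $L^p$ with $p<\infty$. The limit is $\cO_D(f)$. For $D=C_*$ this is the
definition. For $D\in\cB$ it holds because $\cO_D*\rho_r\to\cO_D$ in $\cS'$ for
every sample. By H\"older's inequality we may let $r\to-\infty$ in
Corollary~\ref{smeared}. This gives (\ref{incarnation}) for all labels in
$\cB\cup\{C_*\}$, and by Part (3) the new field is realized by
$\cP((\cO_C)_{C\in\cB})$. \qed

\end{document}
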